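\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainlem}{Main Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tor}{\mathbb T}
\newcommand{\Lie}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\del}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\graph}{\operatorname{graph}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{A short proof of the local classification of\\ generalized complex structures}
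\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bailey's theorem that, near a point of complex type, a generalized complex structure is equivalent to a holomorphic Poisson structure. The Nash--Moser iteration is replaced by one application of the inverse function theorem in a Banach space, together with Moser's trick. The Newlander--Nirenberg theorem is not assumed.
\end{abstract}

\tableofcontents

\section{Introduction}

The generalized complex structures of Hitchin \cite{Hitchin} and Gualtieri \cite{Gualtieri} include complex and symplectic structures as extreme cases. Their local classification was completed by Bailey \cite{Bailey}, by a long Nash--Moser argument, and he raised the question of an easier proof. This paper gives one.

Let $M$ be a smooth manifold of dimension $2n$ with tangent bundle $T$. The bundle $T\oplus T^*$ carries the natural symmetric pairing, the projection $\rho$ to $T$, and the Courant bracket
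\begin{equation}\label{bracket}
[X+\xi,Y+\eta]=[X,Y]+\Lie_X\eta-\iota_Yd\xi .
\end{equation}
We extend all three complex linearly. Since the question is local, we do not twist the bracket by a $3$-form.

\begin{defn}
A \emph{generalized complex structure} is an orthogonal complex structure $J$ on $T\oplus T^*$ whose $+i$-eigenbundle $L$ is involutive. Equivalently, it is a maximal isotropic, involutive subbundle $L\subset T_\C\oplus T^*_\C$ with $L\cap\bar L=0$. It is \emph{of complex type at $p$} if $\rho(L_p)$ is the $(0,1)$-space of a complex structure on $T_pM$.
\end{defn}

\begin{example}
On a complex manifold, $L=T_{0,1}\oplus T^*_{1,0}$ is a generalized complex structure, of complex type everywhere.
\end{example}

\begin{defn}
A $2$-form $B$ acts by $e^B(X+\xi)=X+\xi+\iota_XB$. Two generalized complex structures are \emph{Courant equivalent} if they are related by a diffeomorphism followed by $e^B$, with $B$ real and closed.
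\end{defn}

Gualtieri \cite{Gualtieri} found the local model at regular points. Abouzaid and Boyarchenko \cite{AB} showed that at any point the structure splits as a product of a symplectic manifold and a structure which is of complex type at that point. The second factor is described by the following theorem of \cite{Bailey}.

\begin{mainthm}
Suppose that a generalized complex structure is of complex type at $p$. Then there are a complex structure near $p$ and a holomorphic Poisson structure $\beta$ for it, such that the given structure is Courant equivalent near $p$ to the structure $L_\beta$ induced by $\beta$.
\end{mainthm}

We deduce this in Section \ref{implies} from a statement about Lie algebroids, which is proved in Section \ref{proving}. All structures and equivalences in both statements are $C^\infty$.

\begin{mainlem}
Let $L$ be a complex Lie algebroid over $M$ with anchor $\rho$, and suppose that $\rho(L_p)$ is the $(0,1)$-space of a complex structure on $T_pM$. Then some neighbourhood of $p$ admits the structure of a complex manifold, together with a bundle map $\sigma:T_{0,1}\to L$, such that
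\[
\rho(\sigma Y)=Y\qquad\text{and}\qquad[\sigma Y,\sigma Y']=\sigma[Y,Y']
\]
for all vector fields $Y,Y'$ of type $(0,1)$.
\end{mainlem}

\begin{rem}
When $L$ has rank $n$, the Main Lemma is the Newlander--Nirenberg theorem, which is therefore reproved here.
\end{rem}

\subsection{Holomorphic Poisson structures}

Let $\beta:T^*_{1,0}\to T_{1,0}$ be a holomorphic bivector field on a complex manifold. For local holomorphic functions $f,g$, put $X_f=\beta(df)$ and $\{f,g\}=X_f\,g$. Then $\beta$ is \emph{Poisson} if this bracket satisfies the Jacobi identity, that is, if $[X_f,X_g]=X_{\{f,g\}}$. The generalized complex structure it induces is
\[
L_\beta=T_{0,1}\oplus\graph(\beta).
\]

\subsection{Outline of the proof}

\subsubsection*{Complex $B$-fields}

Near a point of complex type, Moser's trick shows that transforming by a closed \emph{complex} $2$-form does not change the Courant equivalence class. Given $\sigma$, the Dolbeault lemma provides such a transformation which moves the image of $\sigma$ onto $T_{0,1}$. A structure which contains $T_{0,1}$ and is of complex type at $p$ is holomorphic Poisson near $p$. So only the Lie algebroid structure of $L$ enters the analysis.

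\subsubsection*{Regaining the derivative}

Finding $\sigma$ amounts to solving a system $\db u=F(u)$ on a polydisc. If $u$ has Sobolev class $H^s$, then $F(u)$ has class $H^{s-1}$, and the $\db$ homotopy operator $P$ of the polydisc does not restore the missing derivative. However, the derivatives in $F(u)$ occur only through $\db$-exact factors, so $\db F(u)$ also has class $H^{s-1}$. On a torus containing the polydisc, any such form is $\db a+b$ with both $a$ and $b$ of class $H^s$. We need to apply $P$ only to $b$, and nothing is lost.

\subsection*{Comparison with earlier work}

The proof in \cite{Bailey} iterates approximate Courant equivalences on shrinking balls. It needs smoothing operators, tame estimates for the action of these equivalences, and a nonlinear extension of the abstract normal form theorem of \cite{MMZ}. The later versions for families \cite{BG}, for branes \cite{Branes} and for neighbourhoods of submanifolds \cite{BCL} also use the Nash--Moser method, and we know of no earlier proof which avoids it. The proof below uses none of this machinery. Besides the inverse function theorem and the Dolbeault lemma, it relies only on the textbook facts about Sobolev spaces and the flat Laplacian listed in Section \ref{linear}.

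Several ideas are borrowed. Solving an integral equation for the parametrization, and then using integrability to show that the error vanishes, goes back to Newlander and Nirenberg \cite{NN} and to Nijenhuis and Woolf \cite{NW}. The form of our equation, with its gauge condition, follows Kuranishi \cite{Kuranishi}. The operator $P$ is given by the product formula of \cite{NW}. Its Sobolev bounds are a special case of those of Yao and Zhang \cite{YZ}, and we include a proof. The description of Lie algebroid morphisms as chain maps is due to Vaintrob \cite{Vaintrob}. Moser's trick for generalized complex structures appears in \cite{Stienon}, and our use of the Dolbeault lemma resembles that in Gualtieri's Darboux theorem \cite{Gualtieri}. What we add is the reduction to the Main Lemma, and the use of Lemma \ref{Q} to prove it without loss of derivatives.

\section{Lie algebroids and generalized flows}

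A \emph{complex Lie algebroid} is a complex vector bundle $L$ with a Lie bracket on its sections and an anchor $\rho:L\to T_\C$ satisfying the Leibniz rule. The algebra $\Gamma(\wedge^\bullet L^*)$ then has a graded derivation $d_L$ with $d_L^2=0$, determined by
\begin{equation}\label{dL}
d_Lf(e)=\rho(e)f,\qquad
d_L\theta(e,e')=\rho(e)\,\theta(e')-\rho(e')\,\theta(e)-\theta([e,e']).
\end{equation}
The eigenbundle of a generalized complex structure is an example. So is the bundle $T_{0,1}$ of a complex manifold, whose differential is $\db$.

For any complex $2$-form $\omega$, the map $e^\omega$ preserves the pairing and $\rho$, and Cartan's formulas give
\begin{equation}\label{twist}
[e^\omega e,e^\omega e']=e^\omega[e,e']+\iota_{\rho(e')}\iota_{\rho(e)}\,d\omega .
\end{equation}
Thus, if $\omega$ is closed, $e^\omega$ preserves the class of maximal isotropic involutive subbundles.

\begin{prop}\label{moser}
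Let $L$ be a generalized complex structure of complex type at $p$, and let $\lambda$ be a complex $1$-form. Then, near $p$, $e^{d\lambda}L$ is a generalized complex structure, Courant equivalent to $L$ by an equivalence fixing $p$.
\end{prop}

\begin{proof}
Subtracting a closed form, we may assume that $\lambda(p)=0$. Put $L_t=e^{t\,d\lambda}L$ for $t\in[0,1]$. At $p$, an element of $L_t\cap\bar L_t$ has vector part in $\rho(L_p)\cap\overline{\rho(L_p)}=0$. It is therefore a covector, fixed by every $e^\omega$, and so lies in $L\cap\bar L=0$. Hence $L_t\cap\bar L_t=0$ on a neighbourhood of $p$ independent of $t$.

There $L_t$ is a real complement to $T\oplus T^*$ in $T_\C\oplus T^*_\C$, so we can write
\[
\lambda=v_t+l_t,\qquad v_t=X_t+\xi_t\ \text{ real},\qquad l_t\in\Gamma(L_t).
\]
Since $v_t(p)=0$, the flow $\phi_t$ of $X_t$ fixes $p$ and is defined near $p$ for $t\in[0,1]$. Define the Courant equivalences
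\[
\Psi_t=e^{B_t}\circ\phi_t^*,\qquad B_t=-\int_0^t\phi_\tau^*\,d\xi_\tau\,d\tau .
\]
For any fixed section $e=Y+\eta$ we have
\[
\tfrac{d}{dt}\Psi_te=\Psi_t(\Lie_{X_t}Y+\Lie_{X_t}\eta-\iota_Yd\xi_t)=\Psi_t[v_t,e].
\]
Let $e_a$ be a frame of $L$, so that $e_a^t=e^{t\,d\lambda}e_a$ is a frame of $L_t$. By \eqref{bracket}, $\frac d{dt}e_a^t=\iota_{\rho(e_a)}d\lambda=-[\lambda,e_a^t]$. Therefore
\[
\tfrac d{dt}\big(\Psi_te_a^t\big)=\Psi_t[v_t-\lambda,e_a^t]=-\Psi_t[l_t,e_a^t].
\]
As $L_t$ is involutive, the right side is a linear combination of the $\Psi_te_b^t$. At each point these vectors thus satisfy a linear system of ordinary differential equations among themselves, so their span is constant. Hence $\Psi_1L_1=L$.
\end{proof}

\section{The linear problem}\label{linear}

Let $D\subset\C^n$ be the open unit polydisc, with coordinates $z^1,\dots,z^n$. We regard $\bar D$ as a subset of the flat torus $\Tor=\C^n/(4\Z+4i\Z)^n$. In this section and the next, \emph{form} means $(0,q)$-form, and $H^m$ is the $L^2$ Sobolev space of order $m$. We fix
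\[
s=n+3
\]
and use the following standard facts.

\begin{enumerate}
\item[(A)] We have $H^s(\Tor)\subset C^2(\Tor)$. For $m>n$, multiplication is continuous on $H^m(\Tor)$, and for a smooth function $f$ on an open subset of $\C^n$, the map $w\mapsto f\circ w$ is smooth from $H^m(\Tor,\C^n)$ to $H^m(\Tor)$ where it is defined \cite{Palais}. In particular, $H^m_\loc$ is closed under products and under composition with smooth functions.

\item[(B)] The space $C^\infty(\bar D)$ is dense in each $H^m(D)$, and there is a bounded linear extension operator $\Ext:H^s(D)\to H^s(\Tor)$ \cite[Ch.~VI]{Stein}.

\item[(C)] On $\Tor$, the operator $\Box=\db\db^*+\db^*\db$ acts on coefficients as a real multiple of the Laplacian. By Fourier series, $1=\av+\Box G$, where $\av$ averages the coefficients and $G:H^m\to H^{m+2}$ is bounded and commutes with $\db$ and $\db^*$. On any open set, $\Box f\in H^m_\loc$ implies $f\in H^{m+2}_\loc$.

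\item[(D)] On the unit disc in $\C$, the solution operator $K$ of $\del_z\del_{\bar z}Kf=f$, $Kf\in H^1_0$, is bounded from $H^{m-1}$ to $H^{m+1}$ for all $m\ge0$ \cite[\S\S6.2--6.3]{Evans}.
\end{enumerate}

\subsection{A homotopy operator on the polydisc}

\begin{lem}\label{P}
There is a linear operator $P$ on forms on $D$, lowering degree by one and bounded on $H^m(D)$ for each $m\ge0$, such that $\db P+P\db=1$ on $H^1$ forms of positive degree.
\end{lem}

\begin{proof}
On the unit disc put $R=\del_zK$ and $S=1-R\,\del_{\bar z}$. Then $\del_{\bar z}R=1$, and by (D) both $R$ and $S$ are bounded on $H^m$ for all $m\ge0$. Let $R_j$ and $S_j$ be these operators acting in the variable $z^j$ on the coefficients of forms on $D$. They commute with derivatives in the other variables, so by Fubini's theorem they are bounded on every $H^m(D)$.

Let $h_j$ be contraction with $\del/\del\bar z^j$ followed by $R_j$. Let $\Pi_j$ delete the terms containing $d\bar z^j$ and apply $S_j$ to the others. The operator $h_j$ anticommutes with $d\bar z^l\wedge\del/\del\bar z^l$ for $l\ne j$, and the remaining term of $\db$ gives
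\[
\db h_j+h_j\db=1-\Pi_j
\]
on forms smooth on $\bar D$. In particular $\Pi_j$ commutes with $\db$. For $P=\sum_j\Pi_1\cdots\Pi_{j-1}h_j$ we get a telescoping sum,
\[
\db P+P\db=\sum_j\Pi_1\cdots\Pi_{j-1}(1-\Pi_j)=1-\Pi_1\cdots\Pi_n .
\]
The last product vanishes in positive degree. The identity extends to $H^1$ by density.
\end{proof}

\subsection{Gaining one derivative}

Let $\W$ be the Banach space of forms $\alpha$ on $\Tor$ for which
\[
\|\alpha\|_\W=\|\alpha\|_{H^{s-1}}+\|\db\alpha\|_{H^{s-1}}
\]
is finite. By (A) and the Leibniz rule, the wedge product is continuous on $\W$. Since $\db^2=0$, both $\alpha\mapsto\alpha$ and $\alpha\mapsto\db\alpha$ are bounded from $H^s(\Tor)$ to $\W$.

\begin{lem}\label{Q}
There is a bounded linear operator $Q:\W\to H^s(\Tor)$, lowering degree by one, such that $\db^*Q=0$ and, for $\alpha$ of positive degree,
\[
\db Q\alpha=\alpha-P\db\alpha\qquad\text{on }D .
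\]
\end{lem}

\begin{proof}
By (C),
\[
\alpha=\db\db^*G\alpha+b,\qquad\text{where}\quad b=\av\alpha+\db^*G\db\alpha .
\]
Then $\db b=\db\alpha$ and $\|b\|_{H^s}\le C\|\alpha\|_\W$. Put
\[
g=\Ext P(b|_D)\in H^s(\Tor),\qquad Q\alpha=\db^*G(\alpha+\db g).
\]
This operator is bounded from $\W$ to $H^s$, and $\db^*Q=0$. By (C) again, $\db\db^*G$ is the identity on exact forms, so $\db Q\alpha=\alpha-b+\db g$. On $D$, Lemma \ref{P} gives $\db g=b-P\db b=b-P\db\alpha$.
\end{proof}

\section{Proving the Main Lemma}\label{proving}

\subsection{The equation}

Let $r$ be the rank of $L$. We use indices $1\le i,j\le n<k\le r$ and $1\le a,b\le r$, and sum over repeated indices. Choose smooth complex-valued coordinates $x^1,\dots,x^n$ centred at $p$ such that the $\del/\del\bar x^j$ span $\rho(L_p)$. At $p$, the sections $d_Lx^i$ of $L^*$ vanish, while the sections
\[
\theta^j=d_L\bar x^j
\]
are independent. On a small chart, complete the latter to a frame $\theta^1,\dots,\theta^r$ of $L^*$. Then
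\begin{equation}\label{structure}
d_Lx^i=\mu^i_a\,\theta^a,\qquad d_L\theta^k=c^k_{ab}\,\theta^a\wedge\theta^b,\qquad \mu^i_a(0)=0,
\end{equation}
for some smooth functions $\mu^i_a$ and $c^k_{ab}$.

Let $\V$ be the real Banach space of tuples $u=(w^i,\eta^k)$ of class $H^s$ on $\Tor$, where the $w^i$ are functions and the $\eta^k$ are $(0,1)$-forms. If $u$ is small, then $w=(w^i)$ maps $\Tor$ into the chart. We then define an algebra homomorphism $u^*$ from $\Gamma(\wedge^\bullet L^*)$ to $C^1$ forms on $\Tor$ by
\[
u^*f=f\circ w,\qquad u^*\theta^j=\db\bar w^j,\qquad u^*\theta^k=\eta^k .
\]
We want $u^*$ to be a chain map over $D$. Write $y=(x^i,\theta^k)$, so that $u^*y=u$. The chain map condition on $y$ reads $\db u=F(u)$, where
\begin{equation}\label{F}
F(u)=u^*d_Ly=\big(\mu^i_a(w)\,u^*\theta^a,\ \ c^k_{ab}(w)\,u^*\theta^a\wedge u^*\theta^b\big).
\end{equation}

Each map $u\mapsto u^*\theta^a$ is bounded and real linear from $\V$ to $\W$. The coefficients $\mu^i_a(w)$ and $c^k_{ab}(w)$ depend smoothly on $u$ in $H^s\subset\W$, by (A). So $F$ is a smooth map from a neighbourhood of $0$ in $\V$ to $\W^r$. Since $\mu^i_a(0)=0$, we have $\|F(u)\|_\W=O(\|u\|_\V^2)$. By Lemma \ref{Q}, the map $u\mapsto u-QF(u)$ is therefore smooth near $0$ in $\V$, takes values in $\V$, fixes $0$, and has derivative the identity there.

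Choose a smooth $u_0=(w_0,0)\in\V$ with $w_0^i=z^i$ on $\bar D$. By the inverse function theorem, for each small $\epsilon>0$ there is a solution $u\in\V$ of
\begin{equation}\label{fixed}
u=\epsilon u_0+QF(u),\qquad\text{with}\quad\|u-\epsilon u_0\|_\V=O(\epsilon^2).
\end{equation}
In particular, $w$ and all the $u^*\theta^a$ are uniformly $O(\epsilon)$. Below, the constants $C$ do not depend on $\epsilon$.

\subsection{The error vanishes}

\begin{lem}\label{chain}
For small $\epsilon$, we have $\db u=F(u)$ and $\db u^*=u^*d_L$ on $D$.
\end{lem}

\begin{proof}
Put $\delta=\db u^*-u^*d_L$ and $E=\delta y=\db u-F(u)$. The operator $\delta$ is a derivation along $u^*$:
\[
\delta(\alpha\wedge\alpha')=\delta\alpha\wedge u^*\alpha'+(-1)^{|\alpha|}u^*\alpha\wedge\delta\alpha' .
\]
By construction $\delta\bar x^j=0$, and $\delta\theta^j=0$ because $\db^2=0$ and $d_L^2=0$. With the chain rule, the values of $\delta$ on functions and on the frame are thus
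\begin{equation}\label{generators}
\delta f=\frac{\del f}{\del x^i}(w)\,E^i,\qquad\delta\theta^j=0,\qquad\delta\theta^k=E^k .
\end{equation}

Since $d_L^2=0$, we have $\db F(u)=\db u^*(d_Ly)=\delta(d_Ly)$. Expand this using \eqref{structure} and \eqref{generators}. Each term is a product of a component of $E$, at least one factor $\mu^i_a(w)$ or $u^*\theta^a$, and bounded factors. Hence
\[
|\db F(u)|\le C\epsilon\,|E|\qquad\text{pointwise}.
\]
On the other hand, $\db u_0=0$ on $D$, so \eqref{fixed} and Lemma \ref{Q} give
\[
E=\db QF(u)-F(u)=-P\db F(u)\qquad\text{on }D .
\]
As $P$ is bounded on $L^2(D)$, it follows that $\|E\|_{L^2(D)}\le C\epsilon\|E\|_{L^2(D)}$. So $E=0$ on $D$ for small $\epsilon$, and then $\delta=0$ on $D$ by \eqref{generators}.
\end{proof}

\subsection{Smoothness}

\begin{lem}\label{smooth}
For small $\epsilon$, the solution $u$ is smooth on $D$.
\end{lem}

\begin{proof}
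Take $\epsilon$ so small that Lemma \ref{chain} holds and the matrix $(\mu^i_j(w))$ has operator norm less than $1$ everywhere. Suppose that $u\in H^m_\loc(D)$ with $m\ge s$. Applying $\db^*$ to the equation $\db w^i=\mu^i_j(w)\,\db\bar w^j+\mu^i_k(w)\,\eta^k$ gives
\[
\Box w^i-\mu^i_j(w)\,\overline{\Box w^j}\in H^{m-1}_\loc .
\]
The real linear map $v^i\mapsto v^i-\mu^i_j(w)\bar v^j$ of $\C^n$ is invertible, and its inverse is a smooth function of $w$. So $\Box w\in H^{m-1}_\loc$, and $w\in H^{m+1}_\loc$ by (C).

Now \eqref{F} shows that $F(u)\in H^m_\loc$. By \eqref{fixed} and Lemma \ref{Q} we have $\db^*\eta^k=0$, so
\[
\Box\eta^k=\db^*\db\eta^k=\db^*F^k(u)\in H^{m-1}_\loc .
\]
Thus $u\in H^{m+1}_\loc(D)$, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of the Main Lemma]
By \eqref{fixed}, $w/\epsilon$ converges to the identity map in $C^1(\bar D)$ as $\epsilon\to0$. Since $D$ is convex, for small $\epsilon$ the map $w$ is a diffeomorphism of $D$ onto a neighbourhood of $p$, and it is smooth by Lemma \ref{smooth}. Identify this neighbourhood with the complex manifold $D$ by means of $w$.

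Then $u^*$ is the identity on functions, so it is induced by a smooth bundle map $\sigma:T_{0,1}\to L$, through $(u^*\theta)(Y)=\theta(\sigma Y)$. By Lemma \ref{chain} it intertwines $d_L$ with $\db$. In view of \eqref{dL}, this says on functions that $\rho(\sigma Y)=Y$, and on sections of $L^*$ that $[\sigma Y,\sigma Y']=\sigma[Y,Y']$.
\end{proof}

\section{Main Lemma implies Main Theorem}\label{implies}

\begin{proof}[Proof of the Main Theorem]
Let $L$ be a generalized complex structure of complex type at $p$. Take the complex structure and the map $\sigma$ given by the Main Lemma. We shrink the neighbourhood of $p$ as needed.

Since $\rho(\sigma Y)=Y$ and $L$ is isotropic, there is a unique $2$-form $\omega=\omega^{1,1}+\omega^{0,2}$ such that $\sigma Y=Y+\iota_Y\omega$ for all $Y\in T_{0,1}$. As $\sigma$ preserves brackets, \eqref{twist} shows that $\iota_{Y'}\iota_Yd\omega=0$ for $Y,Y'\in T_{0,1}$. That is,
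\[
\db\omega^{0,2}=0,\qquad\db\omega^{1,1}+\del\omega^{0,2}=0 .
\]
By the Dolbeault lemma, $\omega^{0,2}=\db\lambda^{0,1}$ for some $(0,1)$-form $\lambda^{0,1}$. Then $\omega^{1,1}-\del\lambda^{0,1}$ is $\db$-closed, so it equals $\db\lambda^{1,0}$ for some $(1,0)$-form $\lambda^{1,0}$. For $\lambda=\lambda^{1,0}+\lambda^{0,1}$, the difference $d\lambda-\omega=\del\lambda^{1,0}$ has type $(2,0)$. Hence $e^{-d\lambda}\sigma Y=Y$, and
\[
L'=e^{-d\lambda}L\ \supset\ T_{0,1}.
\]
By Proposition \ref{moser}, $L'$ is Courant equivalent to $L$ near $p$. It remains to identify $L'$.

Being isotropic, $L'$ lies in $T_{0,1}^\perp=T_\C\oplus T^*_{1,0}$. So $L'=T_{0,1}\oplus L''$, with $L''$ a maximal isotropic subbundle of $T_{1,0}\oplus T^*_{1,0}$. The space $\rho(L'_p)=\rho(L_p)$ has dimension $n$ and contains $T_{0,1}$, so $L''=T^*_{1,0}$ at $p$. Near $p$, therefore, $L''$ is the graph of a smooth bivector $\beta:T^*_{1,0}\to T_{1,0}$.

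Let $f$ and $g$ be local holomorphic functions, and put $X_f=\beta(df)$ as before. Since $L'$ is involutive, the bracket
\[
[\del/\del\bar z^j,\,X_f+df]=[\del/\del\bar z^j,\,X_f]
\]
lies in $L'\cap T_{1,0}=0$. Hence $\beta$ is holomorphic. Likewise
\[
[X_f+df,\,X_g+dg]=[X_f,X_g]+d\{f,g\}
\]
lies in $\graph(\beta)$, which says that $[X_f,X_g]=X_{\{f,g\}}$. So $\beta$ is a holomorphic Poisson structure and $L'=L_\beta$.
\end{proof}

\end{document}
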